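\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\oV}{\mathscr V}
\newcommand{\oW}{\mathscr W}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\e}{\varepsilon}
\newcommand{\sk}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Bilinear embedding via a Caccioppoli inequality]
{Bilinear embedding for Schr\"odinger-type operators via a Caccioppoli inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

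\begin{abstract}
We give a short proof, without Bellman functions, of the Carbonaro--Dragi\v{c}evi\'c bilinear embedding for $p$-elliptic operators with nonnegative potentials on arbitrary open sets. We also settle the two pairings of boundary conditions that earlier proofs do not reach: the embedding is true for one and false for the other.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Fix an open set $\Omega\subseteq\R^d$; no regularity is assumed. We write $A\in\cA(\Omega)$ when $A:\Omega\to\CC^{d\times d}$ is measurable and, for some $\lambda,\Lambda>0$ and almost every $x$,
$$
\Re\sk{A(x)\xi}{\xi}\geq\lambda|\xi|^2,
\qquad
|A(x)\xi|\leq\Lambda|\xi|,
\qquad\forall\xi\in\CC^d.
$$
The best constants are called $\lambda(A)$ and $\Lambda(A)$. Take a nonnegative potential $V\in L^1_{\rm loc}(\Omega)$ and a closed subspace $\oV$ with $H^1_0(\Omega)\subseteq\oV\subseteq H^1(\Omega)$. Put
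$$
\Gamma_V(h)=|\nabla h|^2+V|h|^2
$$
and define the form $\ga=\ga_{A,V,\oV}$ by
$$
\ga(u,h)=\int_\Omega\big(\sk{A\nabla u}{\nabla h}+Vu\bar h\big),
\qquad
\cD(\ga)=\{h\in\oV\,;\ \Gamma_V(h)\in L^1(\Omega)\}.
$$
Its domain carries the norm $\big(\int_\Omega|h|^2+\Gamma_V(h)\big)^{1/2}$.

This form is densely defined, closed and sectorial. It thus determines an operator $L=-{\rm div}(A\nabla)+V$ and a semigroup $T_t^{A,V,\oV}=e^{-tL}$ on $L^2(\Omega)$. We use the following standard $L^2$ facts \cite[Chapters VI and IX]{Kat}, \cite[Chapters 1 and 4]{O}. If $f\in L^2(\Omega)$, then $u(z)=T_z^{A,V,\oV}f$ is a holomorphic $\cD(\ga)$-valued function in the sector $|\arg z|<\arcsin(\lambda/\Lambda)$, it tends to $f$ in $L^2(\Omega)$ as $z\to0$ along any ray of that sector, and
\begin{equation}
\label{eq: weak}
\int_\Omega u'\,\bar h=-\ga(u,h),\qquad\forall h\in\cD(\ga).
\end{equation}

\subsection{Boundary conditions}
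\label{s: bc}
As in \cite{CD}, three types of spaces are considered:
\begin{enumerate}[(a)]
\item $H^1_0(\Omega)$ ({\it Dirichlet});
\item $H^1(\Omega)$ ({\it Neumann});
\item the $H^1(\Omega)$-closure of the restrictions to $\Omega$ of functions in $C_c^\infty(\R^d\setminus\Sigma)$, for a closed and possibly empty $\Sigma\subseteq\partial\Omega$ ({\it mixed}).
\end{enumerate}
A pair $(\oV,\oW)$ has {\it type} (c,b) if $\oV$ is as in (c) and $\oW$ as in (b), and similarly for the other eight combinations. A space belonging to several types may be given any of its labels.

\subsection{The $p$-ellipticity condition}
For $1<p<\infty$, Carbonaro and Dragi\v{c}evi\'c \cite{CD-DivForm} call $A\in\cA(\Omega)$ {\it $p$-elliptic}, written $A\in\cA_p(\Omega)$, if
$$
\Delta_p(A):=\operatorname*{ess\,inf}_{x\in\Omega}\,\min_{|\xi|=1}\Re\sk{A(x)\xi}{\xi+|1-2/p|\bar\xi}>0.
$$
Dindo\v{s} and Pipher \cite{DP} found the condition independently, and its weak form goes back to Cialdea and Maz'ya \cite{CM}. Conjugate exponents have the same $\Delta_p$. Moreover, almost everywhere,
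\begin{equation}
\label{eq: mu}
\Re\sk{A\xi}{\xi+\mu\bar\xi}\geq\Delta_p(A)|\xi|^2
\qquad\text{for }\mu\in\R,\ |\mu|\leq|1-2/p|,
\end{equation}
because the left-hand side is affine in $\mu$, and replacing $\xi$ by $i\xi$ changes the sign of $\mu$. In particular, $\lambda(A)\geq\Delta_p(A)$.

\subsection{Energy estimate on $L^p$}
The only role of $p$-ellipticity will be to supply the following estimate for a single semigroup. It is the familiar $L^p$-dissipativity computation, cf. \cite{CM,CD-DivForm,DP,E}, and is proved in Section \ref{s: energy}. Recall that $\Gamma_V(u)=0$ almost everywhere on $\{u=0\}$; we set $|u|^{p-2}\Gamma_V(u)=0$ there.

\begin{prop}
\label{p: energy}
Let $p>1$, $A\in\cA_p(\Omega)$, $0\leq V\in L^1_{\rm loc}(\Omega)$, and let $\oV$ be of type {\rm(a)}, {\rm(b)} or {\rm(c)}. For $f\in(L^2\cap L^p)(\Omega)$ and $u(t)=T_t^{A,V,\oV}f$,
$$
\min\{1,\Delta_p(A)/2\}\int_0^\infty\!\!\int_\Omega|u|^{p-2}\,\Gamma_V(u)\leq\frac1p\|f\|_p^p.
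$$
\end{prop}

\subsection{Main result: the bilinear embedding}

\begin{thm}
\label{t: main}
Let $p,q>1$ with $1/p+1/q=1$, let $A,B\in\cA_p(\Omega)$, and let $V,W\in L^1_{\rm loc}(\Omega)$ be nonnegative. Let $\oV,\oW$ be as in Section \ref{s: bc}, where $(\oV,\oW)$ is not of type {\rm(c,b)} if $p>2$ and not of type {\rm(b,c)} if $p<2$. Then, for all $f,g\in(L^p\cap L^q)(\Omega)$,
\begin{equation}
\label{eq: main}
\int_0^\infty\!\!\int_\Omega
\sqrt{\Gamma_V\big(T_t^{A,V,\oV}f\big)}\,\sqrt{\Gamma_W\big(T_t^{B,W,\oW}g\big)}
\leq C\|f\|_p\|g\|_q .
\end{equation}
The constant depends only on $p$, a lower bound for $\Delta_p(A),\Delta_p(B)$ and an upper bound for $\Lambda(A),\Lambda(B)$. In particular, it is independent of $d$, $\Omega$, $V$ and $W$.
\end{thm}

This is the theorem of Carbonaro and Dragi\v{c}evi\'c \cite[Theorem 1.4]{CD}, which is stated there with no pair excluded. Poggio \cite{P} observed that its proof does not apply to the types (b,c) and (c,b), and left open whether the embedding holds for them. Theorem \ref{t: main} recovers one of the two. The other has to be excluded, as we show in the Appendix:

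\begin{prop}
\label{p: false}
For each $p>2$ there are an open set $\Omega\subset\R^2$, real matrices $A,B\in\cA_p(\Omega)$, constant potentials $V,W\geq0$ and a pair $(\oV,\oW)$ of type {\rm(c,b)} for which \eqref{eq: main} fails with every $C$. By symmetry, the same is true for $p<2$ and type {\rm(b,c)}.
\end{prop}

Thus Theorem \ref{t: main} covers every combination of exponent and types for which the statement in \cite{CD} is true. The results that preceded \cite{CD} are:
\begin{itemize}
\item real $A=B$ and $V=W$ on $\R^d$, by Dragi\v{c}evi\'c and Volberg \cite{DV};
\item complex matrices without potentials, on $\R^d$ \cite{CD-DivForm} and on open sets \cite{CD-Mixed}.
\end{itemize}
A bilinear estimate on $\R^d$ with a dimension-dependent constant was derived from conical square functions in \cite{AHM}.

The dimension-free proofs rest on the Bellman function of Nazarov and Treil \cite{NT}. In \cite{CD} one proves its generalized convexity, mollifies it, and uses the approximating sequence of \cite{CD-Mixed} in order to integrate by parts. One also needs analyticity of the semigroups on $L^p$ and a convergence theorem for truncated potentials. Morelato and Poggio \cite{MP} recently simplified the method by means of a new approximating sequence, and extended it to more general operators. They too work with the Bellman function and exclude both (b,c) and (c,b).

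None of these tools is used here. We deduce \eqref{eq: main} from Proposition \ref{p: energy} by a Caccioppoli inequality in which one solution serves as a cutoff for the other. Its test functions are bounded and smooth, and its error terms need not have a sign, so there is no convexity to verify or to preserve. For all pairs of types (a)--(c) covered by earlier proofs, the argument ends with Section \ref{s: special}. Section \ref{s: general} is needed only for the new pair.

Several ingredients are borrowed. The weight $|v|^{2-q}$ below is classical in Littlewood--Paley theory \cite{St} and also appears in \cite{CD}. Our product $\chi(\zeta)\theta(\eta)^2$ may be viewed as a single-scale substitute for the term $|\zeta|^2|\eta|^{2-q}$ of the Nazarov--Treil function. Proving an estimate at one level and integrating over levels is standard for area integrals \cite{FS} and for martingales \cite{Os}.

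\section{Proof of Proposition \ref{p: energy}}
\label{s: energy}

We start with two facts of calculus. Smoothness is always meant in the real sense.

\begin{lemma}
\label{l: inv}
Let $F:\CC^2\to\CC$ be smooth and Lipschitz, with $F(0,\cdot)=0$. If $(\oV,\oW)$ is not of type {\rm(c,b)}, then $(u,v)\mapsto F(u,v)$ maps $\oV\times\oW$ continuously into $\oV$, and it maps $\cD(\ga)\times\oW$ into $\cD(\ga)$.
\end{lemma}

This is a variant of \cite[Lemma 19]{CD-Mixed}, as corrected in \cite{P}. It always applies when $\oV=\oW$.

\begin{proof}
Since $dF$ is bounded and continuous, the chain rule and dominated convergence show that the map is continuous from $H^1(\Omega)^2$ to $H^1(\Omega)$. This settles $\oV$ of type (b), and otherwise lets us take $u,v$ from dense subsets. For $\oV$ of type (a) take $u\in C_c^\infty(\Omega)$; then $F(u,v)$ has compact support in $\Omega$. If $\oV$ is of type (c), then $\oW$ is of type (a) or (c). Take $u\in C_c^\infty(\R^d\setminus\Sigma)$ and $v\in C_c^\infty(\R^d)$; then $F(u,v)\in C_c^\infty(\R^d\setminus\Sigma)$. The last assertion follows from $|F(u,v)|\leq{\rm Lip}(F)|u|$.
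\end{proof}

Next, let $\Phi:\CC^n\to\R$ be smooth with bounded second derivatives, and suppose that $\Phi(0)=0$ and $d\Phi(0)=0$. By Taylor's formula,
\begin{equation}
\label{eq: diff}
w\mapsto\int_\Omega\Phi(w)\ \text{ is $C^1$ on $L^2(\Omega;\CC^n)$, with derivative }\ h\mapsto\int_\Omega d\Phi(w)h.
\end{equation}
When $n=1$ we write $D\Phi=2\partial_{\bar\zeta}\Phi$, so that $d\Phi(\zeta)h=\Re\big(h\,\overline{D\Phi(\zeta)}\big)$.

\begin{proof}[Proof of Proposition \ref{p: energy}]
For $0<\e<1$ let
$$
m(s)=\left(\frac{\e+s^2}{1+\e s^2}\right)^{p/2-1},
\qquad
\Phi(\zeta)=\int_0^{|\zeta|}m(s)\,s\,ds .
$$
The function $m$ is bounded, and
$$
k(s):=\frac{sm'(s)}{m(s)}=(p-2)\left(\frac{s^2}{\e+s^2}-\frac{s^2}{\e^{-1}+s^2}\right)
$$
lies between $0$ and $p-2$. Hence $D\Phi(\zeta)=m(|\zeta|)\zeta$ is smooth and Lipschitz. By \eqref{eq: diff}, Lemma \ref{l: inv} and \eqref{eq: weak},
$$
-\frac d{dt}\int_\Omega\Phi(u)=\Re\ga\big(u,m(|u|)u\big).
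$$
Where $u\neq0$, put $\xi=(\bar u/|u|)\nabla u$ and evaluate $m,k$ at $|u|$. As $\nabla|u|=\Re\xi$,
$$
\sk{A\nabla u}{\nabla(mu)}=m\sk{A\xi}{\xi+k\Re\xi}
=m\,\frac{k+2}2\sk{A\xi}{\xi+\frac k{k+2}\,\bar\xi}.
$$
Here $k+2>1$, and $k/(k+2)$ lies between $0$ and $1-2/p$. By \eqref{eq: mu}, the real part is at least $\frac12\Delta_p(A)m|\nabla u|^2$. The potential contributes $mV|u|^2$. Integrating in $t$ and using $\Phi\geq0$ we get
$$
\min\{1,\Delta_p(A)/2\}\int_0^\infty\!\!\int_\Omega m(|u|)\,\Gamma_V(u)\leq\int_\Omega\Phi(f).
$$
Let $\e\to0$. For $s>0$ we have $m(s)\to s^{p-2}$ and $m(s)\leq1+s^{p-2}$. Apply Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\section{Proof of Theorem \ref{t: main}}

Write $\ga=\ga_{A,V,\oV}$, $\gb=\ga_{B,W,\oW}$ and
$$
u(t)=T_t^{A,V,\oV}f,\qquad v(t)=T_t^{B,W,\oW}g,
$$
noting that $f,g\in L^2(\Omega)$. The symbol $\iint$ denotes integration over $(0,\infty)\times\Omega$ or the indicated subset. The constants $c,C>0$, and those implicit in $\lesssim$, depend only on the quantities listed in the theorem. The dimension does not enter, since gradients are estimated only by the Cauchy--Schwarz inequality and by $|\nabla F(w)|\leq\|dF(w)\|\,|\nabla w|$.

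For $p=2$ the theorem follows from Proposition \ref{p: energy} and the Cauchy--Schwarz inequality. By symmetry we may therefore assume that $p>2$, so that $(\oV,\oW)$ is not of type (c,b). It is enough to prove
\begin{equation}
\label{eq: goal}
\iint|v|^{2-q}\,\Gamma_V(u)\lesssim\|f\|_p^p+\|g\|_q^q.
\end{equation}
Indeed, normalize $\|f\|_p=\|g\|_q=1$. Almost everywhere,
$$
2\sqrt{\Gamma_V(u)\Gamma_W(v)}\leq|v|^{2-q}\,\Gamma_V(u)+|v|^{q-2}\,\Gamma_W(v),
$$
and the integral of the last term is bounded by Proposition \ref{p: energy}.

\subsection{A Caccioppoli inequality}
A {\it cutoff} on an interval $J\subseteq(0,\infty)$ is a function $\rho\in C^1(J;L^2(\Omega))$ with $\rho(t)\in\oW$ and $0\leq\rho\leq1$. If $\chi:\CC\to[0,1]$ is smooth, vanishes at $0$ and is constant outside a compact set, then
\begin{equation}
\label{eq: flow}
\frac d{dt}\int_\Omega\rho\,\chi(u)=\int_\Omega\rho'\chi(u)-\Re\ga\big(u,\rho\,D\chi(u)\big).
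\end{equation}
To see this, choose a real $\kappa\in C_c^\infty(\CC)$ equal to the identity on $[0,1]$. Apply \eqref{eq: diff} to $\chi(\zeta)\kappa(\eta)$ and Lemma \ref{l: inv} to $D\chi(\zeta)\kappa(\eta)$, both at $(u,\rho)$, and use \eqref{eq: weak}.

From now on fix a {\it radial} such $\chi$ with $\chi(\zeta)=|\zeta|^2/2$ for $|\zeta|\leq1$, and set
$$
\cE(t)=\int_\Omega\rho\,\chi(u)\geq0.
$$

\begin{lemma}
\label{l: cacc}
Let $c=\min\{1,\lambda(A)\}$. For every cutoff $\rho$, at each $t\in J$,
$$
c\int_\Omega\rho\,\Gamma_V(u)\leq-\cE'+\int_\Omega\rho'\chi(u)+C\int_\Omega|\nabla\rho||\nabla u|+C\int_{\{|u|>1\}}\Gamma_V(u).
$$
\end{lemma}

\begin{proof}
The integrand of $\Re\ga(u,\rho D\chi(u))$ equals
$$
\rho\,\Re\Big[\sk{A\nabla u}{\nabla(D\chi(u))}+Vu\overline{D\chi(u)}\Big]+\Re\sk{A\nabla u}{D\chi(u)\nabla\rho}.
$$
On the closed unit disc $D\chi$ is the identity, so the real part of the bracket is at least $c\,\Gamma_V(u)$ where $|u|\leq1$. Elsewhere it is at least $-C\,\Gamma_V(u)$, because $D\chi$ is Lipschitz and $D\chi(0)=0$. The last term is at least $-C|\nabla\rho||\nabla u|$. Now use \eqref{eq: flow}.
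\end{proof}

We also fix a smooth $\theta:\CC\to[0,1]$ with $\theta(\eta)=0$ for $|\eta|\leq2$ and $\theta(\eta)=1$ for $|\eta|\geq3$.

\subsection{Special case: compatible boundary conditions}
\label{s: special}
Suppose that $(\oV,\oW)$ is not of type (b,c) either. Then Lemma \ref{l: inv} also applies with the two spaces interchanged.

\subsubsection{Estimate at one level}
Take the cutoff $\rho=\theta(v)^2$. By Lemma \ref{l: inv}, the function $h=2\chi(u)\theta(v)D\theta(v)$ belongs to $\cD(\gb)$, so the equation for $v$ gives
$$
\int_\Omega\rho'\chi(u)=-\Re\gb(v,h).
$$
The functions $h,\nabla h,\nabla\rho$ vanish where $|v|\geq3$, and
$$
|h|\lesssim|v|,\qquad|\nabla h|\lesssim\theta(v)|\nabla u|+|\nabla v|,\qquad|\nabla\rho|\lesssim\theta(v)|\nabla v|.
$$
Hence the two middle terms on the right in Lemma \ref{l: cacc} add up to at most
$$
C\int_{\{|v|<3\}}\big(\theta(v)|\nabla u||\nabla v|+\Gamma_W(v)\big)
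\leq\frac c2\int_\Omega\rho\,\Gamma_V(u)+C'\int_{\{|v|<3\}}\Gamma_W(v).
$$
Absorb the first term and integrate in $t$. We have $\cE\geq0$ and, by \eqref{eq: diff}, $\cE(0+)=\int_\Omega\theta(g)^2\chi(f)\leq|\{|g|>1\}|$. Since $\rho=1$ where $|v|>3$,
\begin{equation}
\label{eq: level}
\iint_{\{|v|>3\}}\Gamma_V(u)\lesssim\big|\{|g|>1\}\big|+\iint_{\{|u|>1\}}\Gamma_V(u)+\iint_{\{|v|<3\}}\Gamma_W(v).
\end{equation}

\subsubsection{Integration over levels}
\label{s: levels}
For $s>0$ apply \eqref{eq: level} to the data $f/s$ and $3g/s^{p-1}$, and multiply by $s^{p-1}$:
\begin{multline*}
s^{p-3}\iint_{\{|v|>s^{p-1}\}}\Gamma_V(u)
\lesssim s^{p-1}\big|\{3|g|>s^{p-1}\}\big|\\
+s^{p-3}\iint_{\{|u|>s\}}\Gamma_V(u)
+s^{1-p}\iint_{\{|v|<s^{p-1}\}}\Gamma_W(v).
\end{multline*}
Integrate over $s\in(0,\infty)$. As $p>2$ and $(p-2)/(p-1)=2-q$, Tonelli's theorem gives
$$
\iint|v|^{2-q}\,\Gamma_V(u)\lesssim\|g\|_q^q+\iint|u|^{p-2}\,\Gamma_V(u)+\iint|v|^{q-2}\,\Gamma_W(v).
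$$
Proposition \ref{p: energy} now yields \eqref{eq: goal}. This proves the theorem for all pairs other than (b,c).

\subsection{General case: a monotone cutoff}
\label{s: general}
For type (b,c) we may not test the equation for $v$ with a function involving $u$. Instead we choose a cutoff with $\rho'\leq0$, in imitation of a stopping time. This costs an average in time, which analyticity then removes.

\subsubsection{The cutoff}
Fix $R>0$. For $0<t\leq R$ put
$$
N(t)=\int_t^R\theta(v(s))^2\,\frac{ds}s,\qquad
G(t)=\int_t^R\big|\nabla(\theta(v(s)))\big|^2\,\frac{ds}s,\qquad
\rho=\tanh N.
$$
By Lemma \ref{l: inv}, the first integrand is a continuous $\oW$-valued function and $\rho$ is a cutoff on $(0,R]$. We have $\rho(R)=0$ and $\rho'\leq0$, while $\rho'=0$ where $|v|\leq2$. The Cauchy--Schwarz inequality gives $|\nabla N|^2\leq4NG$. Using $N\leq\sinh N$ and Tonelli's theorem, respectively, we obtain
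\begin{equation}
\label{eq: G}
|\nabla\rho|^2\leq4\rho\,G,
\qquad
\int_0^R\!\!\int_\Omega G=\int_0^R\!\!\int_\Omega|\nabla(\theta(v))|^2\lesssim Y,
\end{equation}
where $Y:=\iint_{\{|v|<3\}}\Gamma_W(v)$.

To bound $\cE$ near $t=0$, choose a smooth $\psi:\CC\to[0,1]$ equal to $0$ for $|\eta|\leq1$ and to $1$ for $|\eta|\geq2$. Then $\rho'\psi(v)=\rho'$. Identity \eqref{eq: flow} holds with $\psi,v,\gb$ in place of $\chi,u,\ga$, by Lemma \ref{l: inv} for the pair $(\oW,\oW)$. Integrating it over $(t,R)$ gives
$$
\int_\Omega\rho(t)=\int_\Omega\rho(t)\psi(v(t))-\int_t^R\Re\gb\big(v,\rho\,D\psi(v)\big)\,ds
\leq\int_\Omega\psi(v(t))+CY,
$$
since $|\gb(v,\rho D\psi(v))|\lesssim\int_{\{|v|<2\}}(\Gamma_W(v)+G)$ by \eqref{eq: G}. Now $\cE(t)\leq\int_\Omega\rho(t)$, and $\int_\Omega\psi(v(t))\to\int_\Omega\psi(g)$ as $t\to0$ by \eqref{eq: diff}. Therefore
$$
\limsup_{t\to0}\cE(t)\leq\big|\{|g|>1\}\big|+CY.
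$$

\subsubsection{The averaged estimate}
In Lemma \ref{l: cacc} discard $\rho'\chi(u)\leq0$ and use $C|\nabla\rho||\nabla u|\leq\frac c2\rho|\nabla u|^2+C'G$, which follows from \eqref{eq: G}. Integration in $t$ gives
\begin{equation}
\label{eq: level2}
\int_0^R\!\!\int_\Omega\rho\,\Gamma_V(u)\lesssim\big|\{|g|>1\}\big|+\iint_{\{|u|>1\}}\Gamma_V(u)+Y.
\end{equation}
Since $\tanh$ is increasing and $\tanh y\geq y/2$ on $[0,\log4]$,
$$
\rho(t)\geq\frac12\int_t^{4t}{\bf 1}_{\{|v(s)|>3\}}\,\frac{ds}s\qquad\text{for }t\leq R/4.
$$
Insert this into \eqref{eq: level2}, let $R\to\infty$, interchange the time integrals and substitute $t=\sigma s$. The outcome is \eqref{eq: level} with the integrand on the left replaced, at time $t$, by $\int_{1/4}^1\Gamma_V(u(\sigma t))\,d\sigma$. This is still quadratic in $f$, so Section \ref{s: levels} gives
\begin{equation}
\label{eq: averaged}
\int_{1/4}^1\int_0^\infty\!\!\int_\Omega|v(t)|^{2-q}\,\Gamma_V(u(\sigma t))\,dx\,dt\,d\sigma\lesssim\|f\|_p^p+\|g\|_q^q.
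\end{equation}

\subsubsection{Removing the average}
We rotate time, a device also used in \cite{CD-Mixed,CD}. Let $\gamma=\Delta_p(A)/(4\Lambda(A))$, so that $\gamma\leq1/4$ and $\gamma<\arcsin(\lambda(A)/\Lambda(A))$. For $z=2e^{i\phi}$ with $|\phi|\leq\gamma$ we have
$$
\Delta_p(zA)\geq2\big(\Delta_p(A)-2\gamma\Lambda(A)\big)=\Delta_p(A),\qquad\Lambda(zA)=2\Lambda(A),\qquad\Re z\geq1.
$$
The function $u_z(t)=u(zt)$ satisfies \eqref{eq: weak} with the form $z\ga$. In proving Proposition \ref{p: energy} and \eqref{eq: averaged}, we used the equation for $u$ only through the real part of \eqref{eq: weak}, and only with $h$ equal to $u$ times a real function; this is why $\chi$ was chosen radial. Whenever $u_z\bar h$ is real,
$$
\Re\big(z\,\ga(u_z,h)\big)=\Re\ga_{zA,(\Re z)V,\oV}(u_z,h).
$$
Those proofs therefore apply to $u_z$, with coefficients $zA$ and $(\Re z)V\geq V$. So \eqref{eq: averaged} holds with $u_z$ in place of $u$, uniformly in $\phi$.

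The set $\{2\sigma te^{i\phi}\,;\ 1/4\leq\sigma\leq1,\ |\phi|\leq\gamma\}$ contains the disc with centre $t$ and radius $t\sin\gamma$. The holomorphic $L^2$-valued function $(\nabla u,\sqrt Vu)$ equals, at $t$, its mean over that disc. By Jensen's inequality, almost everywhere in $\Omega$,
$$
\Gamma_V(u(t))\leq\frac4{\pi\sin^2\gamma}\int_{-\gamma}^{\gamma}\int_{1/4}^1\Gamma_V\big(u(2e^{i\phi}\sigma t)\big)\,d\sigma\,d\phi .
$$
Multiply by $|v(t)|^{2-q}$, integrate, and apply \eqref{eq: averaged} to each $u_z$. This gives \eqref{eq: goal} and completes the proof of Theorem \ref{t: main}.\qed

\section*{Appendix: Failure of the embedding for the excluded pair}

\begin{proof}[Proof of Proposition \ref{p: false}]
Fix $0<\alpha<1-2/p$ and let
$$
\Omega=\big\{x\in\R^2\,;\ |x|\notin\{0,1,\tfrac12,\tfrac13,\dots\}\big\}.
$$
This is an open set of full measure. Let $\oV$ be of type (c) with $\Sigma=\emptyset$, so that $\oV$ is identified with $H^1(\R^2)$, and let $\oW=H^1(\Omega)$. Take $V=0$, $W=1$ and $B=I$. Let $A(x)$ be Meyers' matrix \cite{Me}: the symmetric matrix with eigenvalue $1$ in the direction of $x$ and $\alpha^2$ in the orthogonal direction. Being real and elliptic, $A$ and $B$ are $p$-elliptic.

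In polar coordinates ${\rm div}(A\nabla)=r^{-1}\partial_r\,r\partial_r+\alpha^2r^{-2}\partial_\phi^2$, which annihilates $r^\alpha\cos\phi$. Put $h=\kappa\,r^\alpha\cos\phi\in H^1(\R^2)$, where $\kappa\in C_c^\infty(\R^2)$ equals $1$ on the unit disc. The integral of $|A\nabla h|$ over the circle of radius $r$ is $O(r^\alpha)$, so integration by parts produces no term at the origin. Thus $h$ lies in the domain of the operator $L$ associated with $\ga_{A,0,\oV}$, and $f=h+Lh$ is bounded with compact support. With $u(t)=e^{-tL}f$ we have
$$
h=(1+L)^{-1}f=\int_0^\infty e^{-t}u(t)\,dt .
$$
The integral converges in $H^1$, by Proposition \ref{p: energy} with exponent $2$.

For a positive integer $k$ let $g_k$ be the indicator function of $\{|x|<1/k\}$. It is locally constant on $\Omega$, so $g_k\in\oW$, $\nabla g_k=0$ and $T_t^{I,1,\oW}g_k=e^{-t}g_k$. On the unit disc $|\nabla h|\geq\alpha r^{\alpha-1}$. Hence the left-hand side of \eqref{eq: main} equals
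$$
\int_{\{|x|<1/k\}}\int_0^\infty e^{-t}|\nabla u(t)|\,dt\,dx\geq\int_{\{|x|<1/k\}}|\nabla h|\geq\pi\alpha\,k^{-1-\alpha}.
$$
The right-hand side is $C\pi^{1/q}\|f\|_p\,k^{-2/q}$. Since $1+\alpha<2/q$, the inequality fails for large $k$.
\end{proof}

\end{document}
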